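\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Rp}{\mathcal{R}^\perp}
\newcommand{\fl}{(-\Delta)^\alpha}

\title[A short proof of partial regularity for supercritical SQG]{A short proof of partial regularity for the supercritical surface quasigeostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo and Haffter showed that, for dissipation of order $\frac1{\sqrt6}<\alpha<\frac12$, suitable Leray--Hopf solutions of the surface quasigeostrophic equation are smooth outside a spacetime set of Hausdorff dimension at most $\frac1{2\alpha^2}$. We give a short proof in which one differential inequality replaces both the compactness argument and the iterations over scales. The proof yields the smaller bound $\frac{2-2\alpha}{\alpha}$, which they had conjectured, for all $\frac25<\alpha<\frac12$. It also bounds the box-counting dimension.
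\end{abstract}

\maketitle

\section{Introduction}

The dissipative surface quasigeostrophic (SQG) equation for a scalar $\theta$ on $\R^2\times(0,\infty)$ reads
\begin{equation}\label{eq:SQG}
\partial_t\theta+u\cdot\nabla\theta=-\fl\theta,\qquad
u=\Rp\theta:=\nabla^\perp(-\Delta)^{-\frac12}\theta,\qquad
\theta(\cdot,0)=\theta_0\in L^2(\R^2).
\end{equation}
It is invariant under the scaling
\begin{equation}\label{eq:scaling}
\theta(x,t)\mapsto r^{2\alpha-1}\theta(rx,r^{2\alpha}t),
\end{equation}
so the maximum principle is critical for $\alpha=\frac12$, where global regularity is known \cite{KNV,CV}. For $\alpha<\frac12$, Constantin and Wu proved that weak solutions are bounded at positive times \cite{CW09}, and that they are smooth if they are H\"older continuous with an exponent above $1-2\alpha$ \cite{CW08}. Colombo and Haffter \cite{CH21} introduced suitable Leray--Hopf solutions (Definition \ref{def:suitable}), constructed them for every $\theta_0\in L^2$, and obtained the first estimate on the set $\Sing\theta$ of their singular points. In \cite[Theorem 1.1]{CH22} they improved it to
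\begin{equation}\label{eq:CH}
\dim_{\mathcal H}(\Sing\theta)\le\frac1{2\alpha^2}\qquad\text{for }\alpha\in\Big(\frac1{\sqrt6},\frac12\Big).
\end{equation}
This note gives a short proof of \eqref{eq:CH}, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\alpha\in(\frac25,\frac12)$ and let $\theta$ be a suitable Leray--Hopf solution of \eqref{eq:SQG} on $\R^2\times(0,\infty)$. For every $t_*>0$, the set $\Sing\theta\cap\{t\ge t_*\}$ has upper box-counting dimension at most $d_\alpha:=\frac{2-2\alpha}{\alpha}$. In particular,
\[
\dim_{\mathcal H}(\Sing\theta)\le d_\alpha=\frac1{2\alpha^2}-\frac{(1-2\alpha)^2}{2\alpha^2}.
\]
\end{theorem}

Since $\frac25<\frac1{\sqrt6}$, this contains \eqref{eq:CH}. The bound $d_\alpha$ on the Hausdorff dimension was conjectured in \cite{CH21}, and an improvement of the box-counting estimate of \cite{CH21} was left open in \cite{CH22}. We do not address the version of the conjecture for the parabolic Hausdorff dimension, nor the sharpness of $d_\alpha$.

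The proof of \eqref{eq:CH} in \cite{CH22} iterates a local energy inequality over scales, as in Caffarelli--Kohn--Nirenberg \cite{CKN}, until an excess becomes small. It then iterates the excess decay theorem of \cite{CH21}, which is proved by compactness. Both iterations carry tail terms and change the frame of reference at each step. We use none of this. We test the local energy inequality of order $3$ with one function, the backward fractional heat kernel centred on a trajectory of the averaged velocity. The kernel accounts for all the tails, and its Poincar\'e inequality gives an explicit rate of decay. Two results on SQG are taken from the literature, as they are in \cite{CH22}: the $L^\infty$ bound and the smoothness of H\"older solutions (Theorems \ref{thm:bounded} and \ref{thm:holder}).

Several ingredients have a history. The energy inequalities of higher order, and the use of Euclidean spacetime balls to accommodate the drift, are from \cite{CH21}. Moving with the mean velocity goes back to \cite{CV,CW09}. Backward heat kernels serve as test functions in \cite{CKN} and in Struwe's monotonicity formula \cite{Struwe}. Silvestre and Vicol \cite{SV} obtain H\"older bounds for a drift-diffusion system by following a weighted mean oscillation in time. For the Navier--Stokes equations, regularity is deduced from local information at a single time in \cite{JS,KMT}.

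Section \ref{s:strategy} states the two intermediate results, Section \ref{s:prelim} collects the background, and Sections \ref{s:decay}--\ref{s:covering} contain the proofs.

\section{Strategy of the proof}\label{s:strategy}

From now on $\alpha\in(\frac25,\frac12)$ and $\theta$ is a suitable Leray--Hopf solution of \eqref{eq:SQG}.

\subsection{The $\eps$-regularity theorem}
Let $K(z)=C_\alpha|z|^{-2-2\alpha}$ be the kernel for which $\fl f(x)=\int(f(x)-f(x+z))K(z)\,dz$. The density of the dissipation is
\[
\Gamma f(x):=\int\big(f(x+z)-f(x)\big)^2K(z)\,dz,\qquad\text{with}\quad\int\Gamma f=2\norm{(-\Delta)^{\frac\alpha2}f}_2^2 .
\]
We localize it at the same scale $\rho$ in space and in time:
\[
\mathrm B(x,t,\rho):=\int_{t-\rho}^{t}\int_{\R^2}\Gamma\theta(z,t')\Big(1+\frac{|z-x|}{\rho}\Big)^{-2-2\alpha}dz\,dt' .
\]

\begin{theorem}\label{thm:eps}
Let $d>d_\alpha$ and $t_*>0$. There is $\rho_0=\rho_0(\alpha,d,t_*,\norm{\theta_0}_2)\in(0,\frac{t_*}{2})$ with the following property. If $T\ge t_*$ and $\mathrm B(x_0,T,\rho)\le\rho^d$ for some $\rho\in(0,\rho_0]$, then $(x_0,T)$ is a regular point.
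\end{theorem}

The hypothesis concerns a single scale, so Theorem \ref{thm:main} follows by Chebyshev's inequality.

\subsection{The excess}
Let $p_s$ be the kernel of $P_s:=e^{-s\fl}$, a probability density of width $s^{1/(2\alpha)}$. For bounded $f$ we set
\[
E(f;x,s):=\int|f(z)-P_sf(x)|^3\,p_s(z-x)\,dz,\qquad\kappa:=\frac{3(1-2\alpha)}{2\alpha}<\frac34 .
\]
The quantity $s^{-\kappa}E$ is invariant under \eqref{eq:scaling}. The power $3$ is chosen for two reasons. It exceeds $2+2\alpha$, the decay exponent of $p_s$, and this lets $E$ control the velocity. It is also below the Sobolev exponent $\frac2{1-\alpha}$, so the dissipation controls $E$ at a fixed time.

\subsection{Decay of the excess along the averaged flow}
Given $x\in\R^2$, $\sigma>0$ and $0<t_0<t_1$, define a shrinking scale $s$ and a moving centre $X$ on $[t_0,t_1]$ by
\begin{equation}\label{eq:flow}
s(t):=\sigma+t_1-t,\qquad\dot X(t)=\big(P_{s(t)}u(t)\big)(X(t)),\qquad X(t_1)=x .
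\end{equation}
Since $s\ge\sigma$, the vector field is bounded, continuous and Lipschitz in space, so $X$ is well defined. A \emph{Lebesgue time} is a Lebesgue point of $t\mapsto\theta(t)\in L^2(\R^2)$. Almost every time is one.

\begin{prop}\label{prop:decay}
There is $\eps=\eps(\alpha)>0$ with the following property. Let $t_0<t_1$ be Lebesgue times, let $s$ and $X$ be given by \eqref{eq:flow}, and put $s_0:=s(t_0)$. If $E(\theta(t_0);X(t_0),s_0)<\eps s_0^\kappa$, then
\[
E(\theta(t_1);x,\sigma)\le\Big(\frac{\sigma}{s_0}\Big)^{4/5}E(\theta(t_0);X(t_0),s_0).
\]
\end{prop}

To prove Theorem \ref{thm:eps}, we pick a time $t_0$ shortly before $T$ at which the dissipation is small. The Sobolev inequality then verifies the hypothesis of Proposition \ref{prop:decay} for every $(x,t_1)$ near $(x_0,T)$ and every small $\sigma$. The conclusion is a Campanato estimate with exponent $\frac{8\alpha}{15}>1-2\alpha$.

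\section{Preliminary definitions and results}\label{s:prelim}

\subsection{Notation and the heat kernel}
We write $\jp z:=1+|z|$ and $\norm{\cdot}_q:=\norm{\cdot}_{L^q(\R^2)}$. The constants $C,c>0$ depend only on $\alpha$ unless we say otherwise. The heat kernel satisfies
\begin{equation}\label{eq:kernel}
p_s(z)=s^{-\frac1\alpha}p_1(s^{-\frac1{2\alpha}}z),\qquad
c\jp z^{-2-2\alpha}\le p_1(z)\le C\jp z^{-2-2\alpha},\qquad
|\nabla p_1(z)|\le C\,\frac{p_1(z)}{\jp z}.
\end{equation}
The two-sided bound is in \cite{BG}. The gradient bound follows from the same result in dimension $4$, because $|\nabla p_1(z)|/|z|$ is a constant multiple of the four-dimensional kernel at radius $|z|$; see \cite{BJ}.

\subsection{Suitable Leray--Hopf solutions}
A Leray--Hopf solution is a distributional solution $\theta\in L^\infty_tL^2_x\cap L^2_t\dot H^\alpha_x$ of \eqref{eq:SQG} which obeys the global energy inequality. We take its representative that is weakly continuous in time with values in $L^2$. From the energy inequality we need
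\begin{equation}\label{eq:energy}
\sup_{t>0}\norm{\theta(t)}_2\le\norm{\theta_0}_2,\qquad\int_0^\infty\!\!\int\Gamma\theta\,dx\,dt\le\norm{\theta_0}_2^2 .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{CW09}}]\label{thm:bounded}
Leray--Hopf solutions satisfy $\norm{\theta(t)}_\infty\le C\norm{\theta_0}_2\,t^{-\frac1{2\alpha}}$ for all $t>0$.
\end{theorem}

This theorem rests on the energy inequality for the truncations of $\theta$. As in \cite[Remark 3.4]{CH22}, that inequality is regarded as part of the notion of Leray--Hopf solution. We make no other use of it.

Suitability is formulated through the Caffarelli--Silvestre extension \cite{CS}. Let $b:=1-2\alpha$, and let $\overline\nabla$ and $\overline\Delta_b:=y^{-b}\,\overline{\operatorname{div}}(y^b\overline\nabla\,\cdot\,)$ act in the variables $(x,y)\in\R^3_+$. The extension $f^*$ of $f\in H^\alpha(\R^2)$ solves $\overline\Delta_bf^*=0$ and $f^*(\cdot,0)=f$, and it is bounded if $f$ is. For a constant $M$ one sets $(f-M)^*=f^*-M$. The identity $\fl f=-c_\alpha\lim_{y\to0}y^b\partial_yf^*$ has the weak form
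\begin{equation}\label{eq:CS}
c_\alpha\int_{\R^3_+}y^b\,\overline\nabla f^*\cdot\overline\nabla h=\frac12\iint\big(f(x)-f(z)\big)\big(h(x,0)-h(z,0)\big)K(x-z)\,dx\,dz ,
\end{equation}
valid for compactly supported $h\in W^{1,2}(\R^3_+,y^b)$.

\begin{definition}[\cite{CH21,CH22}]\label{def:suitable}
A Leray--Hopf solution is \emph{suitable} if, for all $q\ge2$, all $M\in\R$, almost every $t$, and all nonnegative $\varphi\in C_c^\infty(\overline{\R^3_+}\times(0,\infty))$ with $\partial_y\varphi|_{y=0}=0$, the function $w=\theta-M$ satisfies
\begin{multline}\label{eq:suitable}
\int_{\R^2}|w|^q\varphi\big|_{y=0}(t)+4\big(1-\tfrac1q\big)c_\alpha\int_0^t\!\!\int_{\R^3_+}y^b\big|\overline\nabla|w^*|^{\frac q2}\big|^2\varphi\\
\le\int_0^t\!\!\int_{\R^2}|w|^q(\partial_t\varphi+u\cdot\nabla\varphi)\big|_{y=0}+c_\alpha\int_0^t\!\!\int_{\R^3_+}y^b|w^*|^q\,\overline\Delta_b\varphi .
\end{multline}
\end{definition}

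Only $q=3$ will be used.

\subsection{Singular set}
A point is \emph{regular} if $\theta$ is smooth near it, and $\Sing\theta$ is the set of all other points of $\R^2\times(0,\infty)$. We use the local form of the criterion of \cite{CW08}.

\begin{theorem}[{\cite[Lemma B.1]{CH21}; see also \cite[Section 3.4]{CH22}}]\label{thm:holder}
Let $\theta$ be a Leray--Hopf solution of \eqref{eq:SQG} and let $\beta>1-2\alpha$. If, in a spacetime neighbourhood of a point, $\theta$ is $C^\beta$ in space uniformly in time, then the point is regular.
\end{theorem}

\subsection{Inequalities weighted by the heat kernel}
The first inequality below is known \cite{Chen}, and we recall its proof by the semigroup argument of Bakry and \'Emery \cite{BE}. Its constant matters, because it determines the rate in Proposition \ref{prop:decay}.

\begin{lemma}\label{lem:PS}
Let $f\in L^\infty(\R^2)$, $s>0$ and $1\le\ell\le\frac1{1-\alpha}$. Then
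\begin{align}
P_s(f^2)-(P_sf)^2&\le s\,P_s\Gamma f,\label{eq:poincare}\\
\norm{f^2p_1}_\ell&\le C\int(f^2+\Gamma f)\,p_1 .\label{eq:sobolev}
\end{align}
\end{lemma}

\begin{proof}
For smooth bounded $h$ we have $2h\fl h-\fl(h^2)=\Gamma h$, and Jensen's inequality gives $\Gamma(P_tf)\le P_t\Gamma f$. Hence
\[
\frac{d}{dt}P_t\big((P_{s-t}f)^2\big)=P_t\Gamma(P_{s-t}f)\le P_s\Gamma f\qquad\text{for }0<t<s,
\]
and \eqref{eq:poincare} follows by integration. Next, tile $\R^2$ by unit squares $Q$. The fractional Sobolev embedding \cite[Theorem 6.7]{DPV} gives $\norm{f^2}_{L^\ell(Q)}\le C\int_Q(f^2+\Gamma f)$, and \eqref{eq:kernel} gives $\sup_Qp_1\le C\inf_Qp_1$. Multiplying these and summing over $Q$ proves \eqref{eq:sobolev}.
\end{proof}

\begin{lemma}\label{lem:riesz}
Let $f\in L^2\cap L^\infty(\R^2)$ and $v=\Rp f$. Then $\big\|\jp z^{-1}(v-P_1v(0))\big\|_3\le C\,E(f;0,1)^{1/3}$.
\end{lemma}

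\begin{proof}
Consider the seminorm $[h]:=\norm{\jp z^{-1}(h-P_1h(0))}_3$. Since $\jp z^{-1}\in L^3$ and $\jp zp_1\in L^{3/2}$, H\"older's inequality gives $[h]\le C\norm{\jp z^{-1}(h-a)}_3$ for every constant $a$. In particular $[h]\le C\norm h_3$. If $h$ is Lipschitz on $B_R$ with $R\ge1$, take $a=h(0)$ and split the integral at $|z|=R$. Using $|h(0)|\le CR^{-2/3}\norm h_3+R\norm{\nabla h}_{L^\infty(B_R)}$, we find
\begin{equation}\label{eq:split}
[h]\le CR^{-1}\norm h_3+CR^{2/3}\norm{\nabla h}_{L^\infty(B_R)} .
\end{equation}
Let $M:=P_1f(0)$. Let $w_0$ be the restriction of $f-M$ to $B_2$ and, for $k\ge1$, let $w_k$ be its restriction to $B_{2^{k+1}}\setminus B_{2^k}$. For $k\ge1$ we have $|\nabla\Rp w_k|\le C2^{-3k}\norm{w_k}_1\le C2^{-5k/3}\norm{w_k}_3$ on $B_{2^{k-1}}$. Hence \eqref{eq:split}, the boundedness of $\Rp$ on $L^3$ and \eqref{eq:kernel} give
\[
[\Rp w_k]\le C2^{-k}\norm{w_k}_3\le C2^{-k(1-2\alpha)/3}E(f;0,1)^{1/3},
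\]
and this is also true for $k=0$. Summing over $k<n$,
\[
\big[\Rp(f\mathbf 1_{B_{2^n}})\big]\le C\,E(f;0,1)^{1/3}+|M|\,\big[\Rp\mathbf 1_{B_{2^n}}\big].
\]
Let $n\to\infty$. The left side tends to $[v]$, because $f\in L^3$. The last term is $O(2^{-n/3})$ by \eqref{eq:split} with $R=2^{n-1}$, because $\Rp\mathbf 1_{B_{2^n}}$ is a dilate of a fixed $L^3$ function that is smooth in $B_1$.
\end{proof}

\section{Decay of the excess: proof of Proposition \ref{prop:decay}}\label{s:decay}

Throughout this section
\[
G(a):=|a|^{1/2}a,\qquad\mathcal L\phi:=\partial_t\phi+u\cdot\nabla\phi-\fl\phi .
\]
We call $\phi\ge0$ \emph{admissible} if it belongs to $W^{1,1}\cap W^{1,2}(\R^2\times\R)$ and vanishes for $t$ outside a compact subset of $(0,\infty)$. Such a function is a limit, in both norms, of nonnegative test functions. Since $2\alpha<1$, the operator $\fl$ maps $W^{1,1}$ boundedly to $L^1$. As $\theta$ is bounded and $u\in L^\infty_tL^2_x$, the equation therefore gives $\iint\theta\,\mathcal L\phi=0$ for every admissible $\phi$.

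We first remove the extension from \eqref{eq:suitable} and allow $M$ to depend on time.

\begin{lemma}\label{lem:LEI}
Let $M$ be a Lipschitz function of time and let $w=\theta-M$. For every admissible $\phi$,
\begin{equation}\label{eq:LEI}
\frac9{10}\iint\Gamma(G(w))\,\phi\le\iint\big(|w|^3\mathcal L\phi-3M'|w|w\,\phi\big).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: A pointwise inequality.} We claim that for $a,a'\in\R$
\begin{equation}\label{eq:convex}
3|a|a\,(a-a')\ge|a|^3-|a'|^3+\tfrac9{10}\big(G(a)-G(a')\big)^2 .
\end{equation}
This is a quantitative form of the convexity inequality behind \cite{CC}. The case $a=0$ is clear, so by homogeneity and symmetry we may take $a=1$. Put $\xi=|a'|$. If $a'\ge0$, the inequality with $1$ in place of $\frac9{10}$ reads $2\xi^{3/2}+1\ge3\xi$. If $a'<0$, then \eqref{eq:convex} reads $\xi^3+30\xi+11\ge18\xi^{3/2}$. Both follow from the AM--GM inequality; for the second, $\xi^3+3\cdot10\xi\ge4\cdot10^{3/4}\xi^{3/2}\ge18\xi^{3/2}$.

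\textit{Step 2: Constant $M$.} By approximation and Fatou's lemma we may assume $\phi\in C_c^\infty$. Apply \eqref{eq:suitable} with $q=3$, with $t$ beyond the support of $\phi$, and with $\varphi=\phi(x,t)\chi(y)$, where the cutoff $\chi\ge0$ equals $1$ near $y=0$. Note that $\frac83\big|\overline\nabla|w^*|^{3/2}\big|^2=6|w^*||\overline\nabla w^*|^2$. After an integration by parts in the term with $\overline\Delta_b\varphi$, the inequality becomes
\[
\int c_\alpha\int_{\R^3_+}y^b\,\overline\nabla\theta^*\cdot\overline\nabla\big(3|w^*|w^*\varphi\big)\,dt\le\iint|w|^3(\partial_t\phi+u\cdot\nabla\phi).
\]
By \eqref{eq:CS} and the symmetry of $K$, the integrand on the left equals, for almost every $t$,
\[
\lim_{\delta\to0}\iint_{|x-z|>\delta}3|w(x)|w(x)\big(w(x)-w(z)\big)\phi(x)K(x-z)\,dx\,dz .
\]
By \eqref{eq:convex} this is at least $\int|w|^3\fl\phi+\frac9{10}\int\Gamma(G(w))\phi$, which proves \eqref{eq:LEI}.

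\textit{Step 3: Lipschitz $M$.} Let $\eta_\delta$ be a standard mollifier on $\R$. For $\lambda\in\R$, apply Step 2 to $\theta-\lambda$ and the admissible function $\phi\,\eta_\delta(\lambda-M(t))$, and integrate in $\lambda$. The time derivative of $\eta_\delta(\lambda-M(t))$ contributes
\[
-M'\phi\int|\theta-\lambda|^3\eta_\delta'(\lambda-M)\,d\lambda=-3M'\phi\int|\theta-\lambda|(\theta-\lambda)\,\eta_\delta(\lambda-M)\,d\lambda .
\]
Now let $\delta\to0$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

The next lemma says that the dissipation in \eqref{eq:LEI} controls the excess and, when the excess is small, the transport terms as well.

\begin{lemma}\label{lem:static}
Let $f\in L^2\cap L^\infty(\R^2)$, $v=\Rp f$, $x\in\R^2$ and $s>0$. Put $\psi=p_s(\cdot-x)$, $w=f-P_sf(x)$, $E=\int|w|^3\psi$ and $D=\int\Gamma(G(w))\psi$. Then, with $C_1=C_1(\alpha)$,
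\begin{gather}
E\le\tfrac{10}9\,sD,\label{eq:coercive}\\
\int|v-P_sv(x)|\,|\nabla\psi|\,\big(|w|^3+3E^{2/3}|w|\big)\le C_1(s^{-\kappa}E)^{1/3}D .\label{eq:drift}
\end{gather}
\end{lemma}

\begin{proof}
Let $r=s^{1/(2\alpha)}$. Replacing $f$ by $f(x+r\,\cdot)$ and $(x,s)$ by $(0,1)$ leaves $E$ unchanged, multiplies $D$ by $s$, and multiplies the left side of \eqref{eq:drift} by $r$. As $s/r=s^{-\kappa/3}$, we may assume $x=0$ and $s=1$. Write $g=G(w)$, so that $E=\int g^2p_1$.

For \eqref{eq:coercive} we may also normalize $E=1$. We have $\xi^2(1-\xi)\le\frac4{27}$ on $[0,1]$. Applying this to $\xi=|w|^{1/2}$ where $|w|\le1$, and to $\xi=|w|^{-1/2}$ elsewhere, gives $|g-w|\le\frac4{27}(1+|w|^3)$. Since $\int wp_1=0$, it follows that $|\int gp_1|\le\frac8{27}$. Then \eqref{eq:poincare} yields
\[
D\ge1-\big(\tfrac8{27}\big)^2\ge\tfrac9{10}.
\]

By \eqref{eq:kernel} and H\"older's inequality, the left side of \eqref{eq:drift} is at most
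\[
C\,\big\|\jp z^{-1}(v-P_1v(0))\big\|_3\,\Big(\norm{g^2p_1}_{3/2}+E^{2/3}\norm{wp_1}_{3/2}\Big).
\]
The first norm is at most $CE^{1/3}$ by Lemma \ref{lem:riesz}. The second is at most $C(E+D)$ by \eqref{eq:sobolev}, since $\frac32\le\frac1{1-\alpha}$. The third is at most $CE^{1/3}$, since $p_1$ is a bounded probability density. Together with \eqref{eq:coercive}, this proves \eqref{eq:drift}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
For $t\in[t_0,t_1]$ set
\[
\psi(z,t):=p_{s(t)}(z-X(t)),\qquad M(t):=\int\theta\psi,\qquad w:=\theta-M,
\]
\[
E(t):=\int|w|^3\psi=E(\theta(t);X(t),s(t)),\qquad D(t):=\int\Gamma(G(w))\psi .
\]

\textit{Step 1: The differential inequality.} Since $s'=-1$, we have $\mathcal L\psi=(u-\dot X)\cdot\nabla\psi$. The function $\zeta(t)\psi$ is admissible for every nonnegative $\zeta\in C_c^\infty((t_0,t_1))$. Testing the equation with it and using $\operatorname{div}u=0$, we get
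\[
M'=\int\theta\,(u-\dot X)\cdot\nabla\psi=\int w\,(u-\dot X)\cdot\nabla\psi .
\]
In particular $M$ is Lipschitz, and we extend it by constants outside $[t_0,t_1]$. Lemma \ref{lem:LEI} with $\phi=\zeta\psi$ now gives, in the sense of distributions on $(t_0,t_1)$,
\begin{equation}\label{eq:ODI}
E'\le-\tfrac9{10}D+J,\qquad J:=\int|w|^3(u-\dot X)\cdot\nabla\psi-3M'\int|w|w\,\psi .
\end{equation}
The function $J$ is bounded, because $s\ge\sigma$. Moreover $\int w^2\psi\le E^{2/3}$ and $\dot X=P_su(X)$, so \eqref{eq:drift} gives $|J|\le C_1(s^{-\kappa}E)^{1/3}D$. Choose $\eps:=(90C_1)^{-3}$. Then, by \eqref{eq:coercive},
\begin{equation}\label{eq:good}
-\tfrac9{10}D+J\le-\tfrac89D\le-\frac45\,\frac Es\qquad\text{whenever }s^{-\kappa}E\le\eps .
\end{equation}

\textit{Step 2: The smallness persists.} Let $Y:=s^{-4/5}E$ and $Y_*:=\eps s_0^{\kappa-4/5}$, so that $Y(t_0)<Y_*$ by hypothesis. Since $\kappa<\frac45$ and $s\le s_0$, the bound $Y\le Y_*$ implies $s^{-\kappa}E\le\eps$. Hence \eqref{eq:ODI} and \eqref{eq:good} give $Y'\le N\mathbf 1_{\{Y>Y_*\}}$ for some finite constant $N$. Every Lebesgue time in $[t_0,t_1]$ is a Lebesgue point of $Y$ (one-sided at the endpoints), because $\theta$ is bounded and $M$ and $t\mapsto\psi(t)\in L^1\cap L^2$ are continuous. Therefore
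\begin{equation}\label{eq:Y}
Y(t)\le Y(t_0)+N\,\big|\{Y>Y_*\}\cap(t_0,t)\big|\qquad\text{for all Lebesgue times }t\in(t_0,t_1].
\end{equation}
Let $\bar t\in[t_0,t_1]$ be the largest time for which $\{Y>Y_*\}\cap(t_0,\bar t)$ is a null set. If $\bar t<t_1$, then $Y(t)\le Y(t_0)+N(t-\bar t)<Y_*$ for almost every $t$ slightly larger than $\bar t$, which contradicts the choice of $\bar t$. So $\bar t=t_1$, and \eqref{eq:Y} gives $Y(t_1)\le Y(t_0)$. This is the assertion.
\end{proof}

\section{$\eps$-regularity result: proof of Theorem \ref{thm:eps}}\label{s:eps}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
By translation we may assume $x_0=0$. In this proof constants may also depend on $d$, $t_*$ and $\norm{\theta_0}_2$. By \eqref{eq:energy}, Theorem \ref{thm:bounded} and the boundedness of the Riesz transforms,
\begin{equation}\label{eq:bounds}
\norm{\theta(t)}_\infty\le C,\qquad\norm{u(t)}_n\le C_n\qquad\text{for }t\ge\tfrac{t_*}2\text{ and }2\le n<\infty .
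\end{equation}
Fix $\gamma\in(1,d/d_\alpha)$ and put
\[
\tau:=\rho^\gamma,\qquad\omega:=\rho^d\tau^{-d_\alpha}.
\]
Both $\tau/\rho$ and $\omega$ tend to $0$ with $\rho$. We take $\rho_0$ so small that $2\tau\le\rho\le1$, and we will reduce it twice more.

\textit{Step 1: There is a Lebesgue time $t_0\in(T-2\tau,T-\tau)$ such that}
\begin{equation}\label{eq:start}
E(\theta(t_0);x',s)<\eps s^\kappa\qquad\text{for all }x'\in B_\rho\text{ and }s\in[\tfrac\tau2,3\tau].
\end{equation}
Let $\Psi:=p_{\rho^{2\alpha}}$, which is comparable to $\rho^{-2}\jp{z/\rho}^{-2-2\alpha}$. Since $\mathrm B(0,T,\rho)\le\rho^d$, we can choose a Lebesgue time $t_0\in(T-2\tau,T-\tau)$ with
\[
m:=\int\Gamma\theta(t_0)\,\Psi\le C\rho^{d-2}\tau^{-1}.
\]
Let $f:=\theta(t_0)-\int\theta(t_0)\Psi$ and $q:=\frac2{1-\alpha}>3$. By \eqref{eq:poincare}, and by \eqref{eq:sobolev} applied to $f(\rho\,\cdot)$ with $\ell=\frac q2$,
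\[
\int f^2\,\Psi\le\rho^{2\alpha}m,\qquad\norm f_{L^q(B_{2\rho})}^2\le C\rho^2m\le C\omega\tau^{d_\alpha-1}.
\]
For $x'$ and $s$ as in \eqref{eq:start}, the triangle inequality and Jensen's inequality give
\[
E(\theta(t_0);x',s)\le8\int|f(z)|^3p_s(z-x')\,dz .
\]
We split this integral at $|z|=2\rho$. In the inner part we use H\"older's inequality and $p_s\le C\tau^{-1/\alpha}$. Since $d_\alpha-1-\frac{1-\alpha}\alpha=\frac23\kappa$, we obtain
\[
\int_{B_{2\rho}}|f|^3p_s(z-x')\,dz\le C\Big(\tau^{-\frac{1-\alpha}{\alpha}}\norm f_{L^q(B_{2\rho})}^2\Big)^{3/2}\le C\omega^{3/2}\tau^\kappa .
\]
In the outer part we use $|f|\le C$ and $p_s(z-x')\le C\tau|z|^{-2-2\alpha}\le C\tau\rho^{-2\alpha}\Psi(z)$. Since $\tau\le\rho$ and $d_\alpha-2=\frac43\kappa$, we obtain
\[
\int_{\R^2\setminus B_{2\rho}}|f|^3p_s(z-x')\,dz\le C\tau m\le C\rho^{d-2}\le C\omega\tau^{d_\alpha-2}\le C\omega\tau^\kappa .
\]
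Thus \eqref{eq:start} holds if $\rho_0$, and with it $\omega$, is small enough.

\textit{Step 2: The trajectories start in $B_\rho$.} Let $x\in B_{\rho/2}$, let $\sigma\in(0,\frac\tau2)$, and let $t_1$ be a Lebesgue time with $|t_1-T|<\frac\tau2$. Define $s$ and $X$ by \eqref{eq:flow}. Then $s_0=\sigma+t_1-t_0\in[\frac\tau2,3\tau]$. Fix $n$ so large that $\gamma(1-\frac1{\alpha n})>1$. By \eqref{eq:kernel} and \eqref{eq:bounds}, $|\dot X|\le\norm{p_s}_{n/(n-1)}\norm u_n\le Cs^{-\frac1{\alpha n}}$. Hence, for $\rho_0$ small enough,
\[
|X(t_0)-x|\le C\int_0^{3\tau}s^{-\frac1{\alpha n}}\,ds\le C\rho^{\gamma(1-\frac1{\alpha n})}\le\frac\rho2 .
\]

\textit{Step 3: Conclusion.} By Steps 1 and 2, Proposition \ref{prop:decay} applies and gives $E(\theta(t_1);x,\sigma)\le C\tau^{\kappa-4/5}\sigma^{4/5}$. Write $\sigma=r^{2\alpha}$. As $p_\sigma\ge cr^{-2}$ on $B_r$, we get
\[
\frac1{r^2}\int_{B_r(x)}\big|\theta(z,t_1)-P_\sigma\theta(t_1)(x)\big|^3\,dz\le C\tau^{\kappa-4/5}\,r^{8\alpha/5}\qquad\text{for all }x\in B_{\rho/2},\ r^{2\alpha}<\tfrac\tau2 .
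\]
By Campanato's characterization of H\"older spaces \cite{Campanato} and \eqref{eq:bounds}, $\theta(t_1)$ is bounded in $C^{8\alpha/15}(B_{\rho/4})$, uniformly over the Lebesgue times $t_1\in(T-\frac\tau2,T+\frac\tau2)$. By weak continuity the same bound holds at every time in this interval. Since $\frac{8\alpha}{15}>\frac15>1-2\alpha$, Theorem \ref{thm:holder} shows that $(0,T)$ is regular.
\end{proof}

\section{Covering argument: proof of Theorem \ref{thm:main}}\label{s:covering}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $d>d_\alpha$, $t_*>0$ and $\rho\le\rho_0$. Let $S:=\Sing\theta\cap\{t\ge t_*\}$, and let $S_\rho$ be its open $\rho$-neighbourhood in $\R^3$. We set $\Gamma\theta=0$ at negative times. If $(x,t)\in S_\rho$, pick $(x_0,T)\in S$ at distance less than $\rho$ from it. Comparing the weights and the time intervals, and then using Theorem \ref{thm:eps}, we get
\[
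\mathrm B(x,t+\rho,3\rho)\ge c\,\mathrm B(x_0,T,\rho)>c\rho^d .
\]
Integrating over $S_\rho$, we obtain from Fubini's theorem and \eqref{eq:energy}
\[
c\rho^d\,|S_\rho|\le\int_{\R^3}\mathrm B(x,t+\rho,3\rho)\,dx\,dt\le C\rho^3\norm{\theta_0}_2^2 .
\]
A $\rho$-separated subset of $S$ therefore has at most $C\norm{\theta_0}_2^2\,\rho^{-d}$ points, so $S$ is covered by that many balls of radius $\rho$. This holds for all small $\rho$, and $d>d_\alpha$ was arbitrary. Hence the upper box-counting dimension of $S$ is at most $d_\alpha$, and so is its Hausdorff dimension. Taking the union over $t_*=\frac1k$, $k\in\mathbb N$, gives $\dim_{\mathcal H}(\Sing\theta)\le d_\alpha\le\frac1{2\alpha^2}$.
\end{proof}

\end{document}
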